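# A short proof that the Kähler–Ricci flow produces Nadel sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein proved that on a Fano manifold of dimension $n$ with no Kähler–Einstein metric, the Kähler–Ricci flow produces proper multiplier ideal sheaves for every exponent $\gamma>n/(n+1)$. We give a short proof. Its key estimate follows from the classical Laplacian estimate and one integration by parts. It uses none of Perelman's estimates, no Sobolev, Poincaré or Moser–Trudinger inequality, and no $L^\infty$ theory for the Monge–Ampère equation.

## 1. Introduction

Let $M$ be a Fano manifold of dimension $n\ge1$. Write $dd^c=i\partial\bar\partial$. Fix a Kähler form $\omega\in2\pi c_1(M)$ and put $V=\int_M\omega^n$ and $\mu=\omega^n/V$. Define $f$ by $\operatorname{Ric}\omega-\omega=dd^cf$ and $\int e^f d\mu=1$.

A *Kähler potential* is a smooth function $u$ with $\omega_u:=\omega+dd^cu>0$. The Kähler–Ricci flow of potentials is
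$$
\omega_t^n=e^{f-\varphi_t+\dot\varphi_t}\,\omega^n,\qquad \omega_t:=\omega+dd^c\varphi_t. \tag{1}
$$
It implies $\partial_t\omega_t=\omega_t-\operatorname{Ric}\omega_t$. Dividing $\omega$, $\operatorname{Ric}$ and $dd^c$ by $2\pi$ gives the convention $\omega\in c_1(M)$ of [R] and leaves (1) unchanged.

The multiplier ideal sheaf $\mathcal I(\phi)$ consists of the holomorphic germs $g$ for which $|g|^2e^{-\phi}$ is locally integrable. It is *proper* if it is neither $0$ nor $\mathcal O_M$.

**Theorem 1** (Rubinstein [R, Theorem 1.3]). *Suppose that $M$ admits no Kähler–Einstein metric. Let $\varphi_t$ solve (1), starting from any Kähler potential $\varphi_0$, for instance a constant. Then there are times $t_j\to\infty$ and a function $\varphi_\infty\in\mathrm{PSH}(M,\omega)$ such that*
$$
\varphi_{t_j}-\int_M\varphi_{t_j}\,d\mu\longrightarrow\varphi_\infty\quad\text{in }L^1(\mu).
$$
*For every $\gamma\in(\frac n{n+1},\infty)$, the sheaf $\mathcal I(\gamma\varphi_\infty)$ is proper and*
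$$
H^q\big(M,\mathcal I(\gamma\varphi_\infty)\otimes K_M^{-\lfloor\gamma\rfloor}\big)=0\qquad\text{for all }q\ge1 .
$$

### Previous work

Nadel [N] proved the analogous theorem for the continuity method, and Demailly and Kollár [DK] simplified his construction. For the flow, the difficulty lies in two a priori estimates:

* **(A)** an integral bound on the potentials implies a $C^0$ bound;
* **(B)** a $C^0$ bound implies that the metrics are uniformly equivalent.

Phong, Šešum and Sturm [PSS] obtained the range $\gamma>1$ from Perelman's estimates [ST] and Kołodziej's $L^\infty$ estimate. Rubinstein [R] reached $\gamma>n/(n+1)$ by combining Perelman's estimates with the uniform Sobolev inequality of Ye [Ye] and Zhang [Z]. Chen and Wang [CW] independently found essentially the same estimates. On Kähler–Einstein manifolds, Jian and Shi [JS] derived the $C^0$ bound from an auxiliary Monge–Ampère equation and the Alexandrov–Bakelman–Pucci (ABP) principle, still assuming Perelman's estimates.

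There are also two approaches that avoid Perelman's uniform bounds. Berman, Boucksom, Eyssidieux, Guedj and Zeriahi [BBEGZ] use finite-energy pluripotential theory to prove weak convergence of the flow when the K-energy is proper. Very recently, Klemyatin [Kl, Theorems 1.1 and 1.2] proved versions of both (A) and (B). His is the work closest to ours. The ingredients compare as follows.

| | Estimate (A) | Estimate (B) |
|---|---|---|
| [R] | Perelman's estimates, uniform Sobolev and Poincaré inequalities, Moser iteration; a separate argument for $n=1$ | Perelman's estimates, Laplacian estimate |
| [Kl] | ABP principle, a Moser–Trudinger inequality | gradient estimate, Y. Li's diameter bound, Perelman's pointwise inequalities for the Ricci potential, Laplacian estimate |
| This paper | Laplacian estimate, one integration by parts | the same Laplacian estimate |

### What is new

The contribution is the proof. We obtain both (A) and (B) from a single maximum principle argument, with no prior bound on the Ricci potential and in all dimensions at once.

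Let $m\ge1$ be the largest oscillation of the potential up to a given time. The Laplacian estimate gives $e^{-Km}\omega\le\omega_t\le e^{Km}\omega$ (Lemma 4). This is (B). The exponent is *linear* in $m$, and this already forces the Monge–Ampère energy to be comparable to $m$ when the oscillation equals $m$ (Lemma 2). This is (A). To my knowledge this derivation has not appeared before.

Several of the ideas are borrowed. Feeding an exponential Laplacian bound back into the $C^0$ estimate goes back to Yau [Y]. Lemma 2 is a quantitative form of the fact that finite-energy potentials have zero Lelong numbers ([GZ]; see also [BBEGZ, Theorem 1.1]). Its integration by parts is a smooth form of the Bedford–Taylor comparison principle. Lemma 3 is Tian's argument relating the $\alpha$-invariant to the K-energy [T]. Using the time derivative of the potential to control the volume form inside the Laplacian estimate is a familiar device; see [SoW], and [CHT] for a related flow.

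## 2. Standard facts

We quote the following results. All of them also underlie the proof in [R], except the second case of (F2). For completeness, the computation behind (F2) is recalled in the appendix. Throughout, $\Delta=\operatorname{tr}_{\omega_t}dd^c$.

**(F1) Existence** [Ca]. Equation (1) has a unique smooth solution for all $t\ge0$.

**(F2) Trace inequalities** (the parabolic Aubin–Yau inequality and Schwarz lemma; see [SoW]). There is $B\ge0$, depending only on the curvature of $\omega$, such that both $w=\operatorname{tr}_\omega\omega_t$ and $w=\operatorname{tr}_{\omega_t}\omega$ satisfy
$$
(\partial_t-\Delta)\log w\le B\operatorname{tr}_{\omega_t}\omega+1 .
$$

**(F3) Higher derivatives.** If $C^{-1}\omega\le\omega_t\le C\omega$ for all $t\ge0$, then $\omega_t$ is bounded in every $C^k$ norm, uniformly in $t$. This follows from [ShW, Corollary 1.2], applied for each $t_0\ge0$ to the unnormalized flow $s\mapsto(1-s)\,\omega_{t_0-\log(1-s)}$ on $[0,\frac12]$.

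**(F4) Compactness and semicontinuity.** The set $\{u\in\mathrm{PSH}(M,\omega):\sup u=0\}$ is compact in $L^1$. Suppose that $u_j\to u$ in this set and $\int e^{-\gamma u}d\mu<\infty$. Then for $0<\gamma'<\gamma$,
$$
\int e^{-\gamma'u_j}d\mu\longrightarrow\int e^{-\gamma'u}d\mu<\infty .
$$
This is [DK, Main Theorem 0.2(2)], applied in finitely many charts.

**(F5) Multiplier ideals** ([N]; [De, Chapter 5]). If $\phi\not\equiv-\infty$ is quasi-plurisubharmonic, then $\mathcal I(\phi)$ is a nonzero coherent ideal sheaf. Suppose moreover that a line bundle $L$ has a smooth metric with curvature form $\theta\in2\pi c_1(L)$, and that $\theta+dd^c\phi\ge\epsilon\omega$ for some $\epsilon>0$. Then $H^q(M,K_M\otimes L\otimes\mathcal I(\phi))=0$ for all $q\ge1$.

## 3. A lemma on a single potential

For a Kähler potential $u$ with $\max u=0$, put
$$
D(u)=\frac1V\int_M(-u)\,\omega_u^n .
$$
Clearly $D(u)\le-\min u$. The next lemma is a converse. It does not involve the flow.

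**Lemma 2.** *For each $K>0$ there is $\delta=\delta(M,\omega,K)>0$ with the following property. If a Kähler potential $u$ satisfies*
$$
\max u=0,\qquad m:=-\min u\ge1,\qquad \omega_u\le e^{Km}\omega,
$$
*then $D(u)\ge\delta m$.*

*Proof.* By compactness there is $a\ge4$, depending only on $(M,\omega)$, such that every point is the centre of a holomorphic coordinate ball $\{|z|<1\}$ on which $a^{-1}\omega\le dd^c|z|^2\le a\omega$. Take such a ball centred at a minimum point of $u$. Define $r\in(0,\frac14)$ by
$$
r^2=\frac{e^{-Km}}{4a}.
$$
We have $dd^cu\le ae^{Km}dd^c|z|^2$, so $|z|^2/(4r^2)-u$ is plurisubharmonic on the ball. Its value at the centre is $m$. By the sub-mean value inequality,
$$
\text{the mean of $-u$ over $\{|z|=s\}$ is at least } m-\tfrac14\ge\tfrac34m\qquad(0<s\le r). \tag{2}
$$

Fix a smooth cutoff $0\le\chi\le1$, supported in $\{|z|<\frac12\}$ and equal to $1$ on $\{|z|\le\frac14\}$. Set
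$$
\rho=\log(|z|^2+r^2),\qquad \psi=\varepsilon\chi\rho\in C^\infty(M).
$$
The function $\rho$ is plurisubharmonic, and its $C^2$ norm on $\{\frac14\le|z|\le\frac12\}$ is bounded independently of $r$. Hence $dd^c(\chi\rho)\ge-C\omega$ with $C=C(M,\omega)$. Also
$$
0\ge\chi\rho\ge\log r^2\ge-(K+\log 4a)\,m .
$$
We can therefore fix $\varepsilon>0$, depending only on $(M,\omega,K)$, so that
$$
\omega_\psi>0,\qquad -\tfrac14m\le\psi\le0. \tag{3}
$$

Put $\eta=\psi-u$ and $\eta_+=\max(\eta,0)$. Then $\eta_+\le-u$. Since $\eta_+$ is Lipschitz, Stokes' theorem gives
$$
\int_M\eta_+\,(\omega_u^n-\omega_\psi^n)
=\sum_{k=0}^{n-1}\int_{\{\eta>0\}}i\partial\eta\wedge\bar\partial\eta\wedge\omega_u^k\wedge\omega_\psi^{n-1-k}\ \ge0 .
$$
On $\{|z|<r\}$ we have $\omega_\psi\ge\varepsilon\,dd^c\rho\ge0$. Thus
$$
V D(u)\ \ge\ \int_M\eta_+\,\omega_u^n\ \ge\ \int_M\eta_+\,\omega_\psi^n\ \ge\ \varepsilon^n\int_{|z|<r}\eta\,(dd^c\rho)^n .
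$$
The measure $(dd^c\rho)^n$ is radial. By scaling, its mass on $\{|z|<r\}$ is
$$
c_n=\int_{|z|<1}\big(dd^c\log(1+|z|^2)\big)^n>0,
$$
which does not depend on $r$. By (2) and (3), the mean of $\eta$ over each sphere $\{|z|=s\}$ with $s\le r$ is at least $m/2$. Hence $VD(u)\ge c_n\varepsilon^nm/2$. ∎

## 4. Two estimates along the flow

We normalize the potentials by the Monge–Ampère energy
$$
E(v)=\frac1{(n+1)V}\sum_{k=0}^n\int_Mv\,\omega_v^k\wedge\omega^{n-k}.
$$
Write $\mu_t=\omega_t^n/V$ and $F=\log(\omega_t^n/\omega^n)$. We have $E(v+c)=E(v)+c$ for constants $c$, and integration by parts gives the usual formula $\frac d{dt}E(\varphi_t)=\int\dot\varphi_t\,d\mu_t$. Put
$$
v_t=\varphi_t-E(\varphi_t),\qquad u_t=\varphi_t-\max_M\varphi_t .
$$
Then
$$
E(v_t)=0,\qquad\int\dot v\,d\mu_t=0. \tag{4}
$$
In particular $v_t$ vanishes somewhere, so
$$
|v_t|\le\operatorname{osc}\varphi_t:=\max\varphi_t-\min\varphi_t .
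$$
Equation (1) becomes
$$
\dot v=F+v-f-\kappa(t),\qquad \kappa(t):=\int(F+v-f)\,d\mu_t .
$$
The function $\kappa$ is Mabuchi's K-energy, up to a constant. Since $\dot F=\Delta\dot v$ and $\partial_t\mu_t=(\Delta\dot v)\mu_t$, we get from (4)
$$
\kappa'(t)=\int(\Delta\dot v+\dot v)\,d\mu_t+\int(\dot v+\kappa)\,\Delta\dot v\,d\mu_t=-\int|\partial\dot v|^2_{\omega_t}\,d\mu_t\le0. \tag{5}
$$
With $b=\kappa(0)+\max f$, it follows that
$$
\dot v\ge F+v-b\qquad\text{on }M\times[0,\infty). \tag{6}
$$
We use (6) twice, first integrated and then pointwise.

**Lemma 3.** *For all $\gamma>0$ and $t\ge0$,*
$$
\log\int e^{-\gamma u_t}d\mu\ \ge\ \Big(\gamma-\frac n{n+1}\Big)D(u_t)-b .
$$

*Proof.* Every term in $E(u_t)$ is nonpositive. Keeping only the term $k=n$ gives
$$
\max v_t=-E(u_t)\ge \frac{D(u_t)}{n+1}.
$$
Integrate (6) against $\mu_t$ and use (4):
$$
\int F\,d\mu_t\le b-\int v_t\,d\mu_t=b+D(u_t)-\max v_t\le b+\frac n{n+1}D(u_t).
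$$
The lemma now follows from Jensen's inequality:
$$
\log\int e^{-\gamma u_t}d\mu=\log\int e^{-\gamma u_t-F}d\mu_t\ge\gamma D(u_t)-\int F\,d\mu_t .\qquad∎
$$

**Lemma 4.** *There is $K=K(M,\omega,\varphi_0)>0$ with the following property. If $T>0$, $m\ge1$ and $\operatorname{osc}\varphi_t\le m$ for $0\le t\le T$, then*
$$
e^{-Km}\omega\le\omega_t\le e^{Km}\omega\qquad(0\le t\le T).
$$

*Proof.* Constants $C$ depend only on $(M,\omega,\varphi_0)$. Recall that $|v|\le m$ on $M\times[0,T]$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega_t$ with respect to $\omega$, so that
$$
F=\sum_i\log\lambda_i,\qquad \Delta v=n-\sum_i\lambda_i^{-1}.
$$
Let $w$ be either $\sum\lambda_i$ or $\sum\lambda_i^{-1}$. Put $A=B+1$ and $H=\log w-Av$. By (F2) and (6),
$$
\begin{aligned}
(\partial_t-\Delta)H&\le 1+An-\sum_i\lambda_i^{-1}-A\dot v\\
&\le 1+A(n+b+m)-\sum_i\big(\lambda_i^{-1}+A\log\lambda_i\big).
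\end{aligned}
$$
Since $A\ge1$, we have $\lambda^{-1}+A\log\lambda\ge|\log\lambda|-C$ for all $\lambda>0$. Therefore
$$
(\partial_t-\Delta)H\le Cm-\sum_i|\log\lambda_i| .
$$

Consider a maximum point of $H$ on $M\times[0,T]$. If it has $t>0$, the left side is nonnegative there, so $\sum|\log\lambda_i|\le Cm$ at that point. If it has $t=0$, the same bound holds because the initial metric is fixed. In either case $\log w\le Cm$ at that point, and hence $\max H\le Cm$.

Thus $\log w=H+Av\le Km$ on $M\times[0,T]$, with $K=C+A$. The two choices of $w$ give the two inequalities. ∎

## 5. Proof of Theorem 1

**Step 1: the oscillation is unbounded.** Suppose that $\operatorname{osc}\varphi_t$ is bounded on $[0,\infty)$. By Lemma 4, the metrics $\omega_t$ are uniformly equivalent to $\omega$. Then $F$ and $v$ are bounded, and so is $\kappa$. Hence there are times $s_j\to\infty$ with $\kappa'(s_j)\to0$.

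By (5), $d\dot v_{s_j}\to0$ in $L^2(M,\omega)$. Consequently
$$
\omega_{s_j}-\operatorname{Ric}\omega_{s_j}=dd^c\dot v_{s_j}\longrightarrow0
$$
in the sense of distributions. By (F3), a subsequence of $\omega_{s_j}$ converges smoothly to a Kähler metric. This limit is Kähler–Einstein, contrary to the hypothesis.

**Step 2: the exponential integrals diverge.** Let $t_j$ be a time at which $\operatorname{osc}\varphi_t$ attains its maximum $m_j$ over $[0,j]$. By Step 1, $m_j\to\infty$, and hence $t_j\to\infty$.

For large $j$, Lemma 4 gives $\omega_{t_j}\le e^{Km_j}\omega$. Since $-\min u_{t_j}=m_j$, Lemma 2 gives $D(u_{t_j})\ge\delta m_j$. By Lemma 3, for every $\gamma>\frac n{n+1}$,
$$
\log\int e^{-\gamma u_{t_j}}d\mu\ \ge\ \Big(\gamma-\frac n{n+1}\Big)\delta m_j-b\ \longrightarrow\ \infty. \tag{7}
$$

**Step 3: the sheaves.** By (F4), we may pass to a subsequence along which $u_{t_j}\to u_\infty\in\mathrm{PSH}(M,\omega)$ in $L^1$. Then
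$$
\varphi_{t_j}-\int\varphi_{t_j}d\mu=u_{t_j}-\int u_{t_j}d\mu\ \longrightarrow\ \varphi_\infty:=u_\infty-\int u_\infty\, d\mu\quad\text{in }L^1 .
$$

Let $\gamma>\frac n{n+1}$ and choose $\gamma'\in(\frac n{n+1},\gamma)$. If $e^{-\gamma\varphi_\infty}$ were integrable, (F4) would show that $\int e^{-\gamma'u_{t_j}}d\mu$ is bounded. This contradicts (7) for the exponent $\gamma'$. Hence $\mathcal I(\gamma\varphi_\infty)\ne\mathcal O_M$. The sheaf is nonzero by (F5), so it is proper.

Finally, let $\ell=\lfloor\gamma\rfloor+1$. The bundle $L=K_M^{-\ell}$ has a metric with curvature $\ell\omega$, and
$$
\ell\omega+dd^c(\gamma\varphi_\infty)\ge(\ell-\gamma)\,\omega,\qquad \ell-\gamma>0 .
$$
Since $K_M\otimes L=K_M^{-\lfloor\gamma\rfloor}$, the required vanishing follows from (F5). ∎

**Remark.** If $\omega$ and $\varphi_0$ are invariant under a compact group $G\subset\operatorname{Aut}(M)$, then so are $\varphi_t$, $\varphi_\infty$ and the sheaves. The proof then gives a dichotomy on every Fano manifold. Either the metrics $\omega_t$ are bounded in $C^\infty$ and a subsequence converges to a $G$-invariant Kähler–Einstein metric, or the conclusion of Theorem 1 holds with $G$-invariant sheaves.

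## Appendix: the computation behind (F2)

At a given point choose normal coordinates for $\omega$ in which the matrix $(g_{i\bar j})$ of $\omega_t$ is $\operatorname{diag}(\lambda_i)$. Let $R$ be the curvature tensor of $\omega$. Put $S_{kl\bar i}=\partial_kg_{l\bar i}$, which is symmetric in $k$ and $l$. Write $\sigma=\operatorname{tr}_\omega\omega_t$ and $\tau=\operatorname{tr}_{\omega_t}\omega$.

From $\partial_tg_{i\bar j}=g_{i\bar j}+\partial_i\partial_{\bar j}\log\det g$, direct differentiation gives
$$
(\partial_t-\Delta)\sigma=\sigma-\sum_{i,k}\frac{\lambda_i}{\lambda_k}R_{i\bar ik\bar k}-\sum_{i,k,l}\frac{|S_{kl\bar i}|^2}{\lambda_k\lambda_i},
$$
$$
(\partial_t-\Delta)\tau=-\tau+\sum_{i,k}\frac{R_{i\bar ik\bar k}}{\lambda_i\lambda_k}-\sum_{i,k,l}\frac{|S_{kl\bar i}|^2}{\lambda_k\lambda_l\lambda_i^2}.
$$
By Cauchy–Schwarz,
$$
\frac{|\partial\sigma|_{\omega_t}^2}{\sigma}\le\sum_{i,k}\frac{|S_{ki\bar i}|^2}{\lambda_k\lambda_i},\qquad
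\frac{|\partial\tau|_{\omega_t}^2}{\tau}\le\sum_{i,k}\frac{|S_{ki\bar i}|^2}{\lambda_k\lambda_i^3}.
$$
The right sides are the terms with $l=i$ in the two triple sums. Hence the gradient term is absorbed in
$$
(\partial_t-\Delta)\log w=\frac1w\Big((\partial_t-\Delta)w+\frac{|\partial w|^2_{\omega_t}}w\Big),\qquad w\in\{\sigma,\tau\}.
$$
This gives (F2), with $B$ any bound for the absolute value of the bisectional curvature of $\omega$.
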